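\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.3cm]{geometry}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{subsection}

\begin{document}
\title{Rational Schur algebras via branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, that the rational Schur
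algebras of Dipper and Doty are generalized Schur algebras, arise from
their integral forms by base change, and are quasihereditary over every
field. The proof rests on one induction from $\gl_{n-1}$ to $\gl_n$,
and the only theorem it quotes is Kostant's integral version of the
Poincar\'e--Birkhoff--Witt theorem.

The same argument yields an explicit cellular basis, and recovers the
corrected presentation in characteristic zero.
\end{abstract}

\maketitle

\section*{Introduction}\noindent
Much of the representation theory of $\GL_n(K)$ can be carried out
inside finite dimensional algebras. For polynomial representations
these are the Schur algebras \cite{Green}. For rational
representations, Dipper and Doty \cite{DD} introduced the rational
Schur algebra $S_K(n;r,s)$, which is the image of the group algebra on
mixed tensor space $\E^{\otimes r}\otimes(\E^*)^{\otimes s}$, where
$\E=K^n$. Their main theorem \cite[Theorem 5.2, Corollary 5.4]{DD}
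makes three assertions. The algebra $S_K(n;r,s)$ is Donkin's
generalized Schur algebra $S_K(\pi)$, for the set $\pi$ of dominant
weights of mixed tensor space; it is obtained from $S_\Z(\pi)$ by base
change; and it is quasihereditary over any field.

The argument in \cite{DD} uses tilting modules for the first assertion
and quotes \cite{Donkin:SA1} for the other two. It shows that the
annihilator of mixed tensor space kills the simple $S_K(\pi)$-modules,
which in positive characteristic only places its image in the radical.
A complete proof was given by Donkin \cite{Donkin:SA6}; for the contents
of that paper we rely on Marko's account \cite{Marko}. Dipper, Doty and
Stoll \cite{DDS} and Tange \cite{Tange} reach the structure of these
algebras by straightening rational bideterminants. The quickest route
previously known to us starts from the fact that $S_K(\pi)$ is
quasihereditary, with the Weyl modules as standard modules. Tensor
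products of exterior powers are tilting modules \cite{Donkin:tilt}, and
the characteristic tilting module is faithful \cite{Ringel}. That
deduction is brief, but it presupposes Kempf's vanishing theorem and
the theory of good filtrations.

Our purpose is to prove all three assertions without this background.
We keep from the tilting argument the choice of a faithful module, and
verify its faithfulness directly. No cohomology, character formula,
bideterminant basis or dimension count is needed, and nothing is assumed
about Weyl modules or about Schur algebras, classical or generalized.
Quasiheredity comes out of the same calculation as faithfulness, and
base change is then a formal consequence.

Definitions and two elementary lemmas are collected in \S\ref{1}. The
main step is in \S\ref{2}, where a homomorphism from a highest weight
module to a tensor product of exterior powers is shown to be injective.
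In substance this statement is classical: it combines the realization
of Weyl modules in \cite{CL,ABW} with their universal property
\cite[II.2.13]{Jantzen}. The branching filtration used to prove it is
also familiar; compare \cite{BKS} and, in characteristic zero,
\cite{MY}. In \S\ref{3} we remove the ideals $S1_\lambda S$ from
$S=S_K(\pi)$ one at a time. This is the method of Doty and Giaquinto
\cite{DG}, who treat arbitrary type but need the canonical basis to
pass to an arbitrary field. Our contribution is the direct inductive
proof in \S\ref{2} and the observation that, used in this way, it
suffices for the whole theorem. The theorem is deduced in \S\ref{4}.
Cellular bases and defining relations are treated in \S\ref{5}, as
by-products.

\section{General lemmas}\label{1}

\subsection{}\label{hyper}
Fix $n\ge1$. Unless otherwise stated $K$ is an arbitrary field, and $R$
is $\Z$ or $K$. Let $X_{ij}$ be the matrix units of $\gl_n$ and put
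$H_i=X_{ii}$. Kostant's $\Z$-form $\U_\Z$ of the enveloping algebra of
$\gl_n(\Q)$ is generated by three subrings. The subring $\U^0_\Z$ is
generated by the $\binom{H_i}{m}$, and consists of the polynomials in
$H_1,\dots,H_n$ that take integer values on $\Z^n$. The subrings
$\U^+_\Z$ and $\U^-_\Z$ are generated by the divided powers
$X_{ij}^{(m)}=X_{ij}^m/m!$ with $i<j$ and with $i>j$, respectively. A
subscript $R$ denotes extension of scalars.

We use \emph{Kostant's theorem} \cite{Kostant},
\cite[II.1.12]{Jantzen} in the following form:
$\U_R=\U_R^-\U_R^0\U_R^+$, and each of $\U_R^\pm$ is spanned by the
products $\prod X_{ij}^{(m_{ij})}$, with the relevant pairs $(i,j)$
taken in any fixed order.

Transposition of matrices induces an anti-involution $\iota$ of $\U_R$.
It fixes $\U_R^0$ pointwise and sends $X_{ij}^{(m)}$ to $X_{ji}^{(m)}$.

\subsection{}\label{weights}
Let $\ep_1,\dots,\ep_n$ be the standard basis of $\Z^n$, and put
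$\alpha_i=\ep_i-\ep_{i+1}$. Write $\mu\unlhd\lambda$ if $\lambda-\mu$ is
a non-negative integer combination of the $\alpha_i$. The symmetric
group $W$ on $n$ letters permutes coordinates. A weight $\lambda$ is
\emph{dominant} if $\lambda_1\ge\cdots\ge\lambda_n$, and then
$w\lambda\unlhd\lambda$ for all $w\in W$.

A $\U_R$-module $M$ is \emph{admissible} if it is free of finite rank
over $R$ and is the direct sum of its weight spaces
\[
 M_\mu=\{x\in M: hx=h(\mu)x \text{ for all } h\in\U_\Z^0\}
 \qquad(\mu\in\Z^n).
\]
Note that $X_{ij}^{(m)}M_\mu\subseteq M_{\mu+m(\ep_i-\ep_j)}$. If $\mu$
and all weights of $M$ lie in the box $[-c,c]^n$, then
\begin{equation}\label{proj}
 \prod_i\binom{c+H_i}{c+\mu_i}\binom{c-H_i}{c-\mu_i}\in\U_\Z^0
\end{equation}
acts on $M$ as the projection onto $M_\mu$. In particular, subquotients
of admissible $\U_K$-modules are admissible.

\begin{lem}\label{Wstable}
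The set of weights of an admissible module $M$ is stable under $W$.
\end{lem}

\begin{proof}
For $i\ne j$ and $t=\pm1$, the sum $x_{ij}(t)=\sum_m t^mX_{ij}^{(m)}$ is
finite on $M$ and has inverse $x_{ij}(-t)$. If $u\in\U_\Z$, then
$x_{ij}(t)\,u\,x_{ij}(-t)$ acts as the element
$\sum_m t^m(\ad X_{ij})^m(u)/m!$ of $\U_\Z$. This element is the image
of $u$ under conjugation by the matrix $1+tX_{ij}$. Hence conjugation by
$x_{ij}(1)x_{ji}(-1)x_{ij}(1)$ acts on $\U^0_\Z$ by exchanging $H_i$ and
$H_j$, and this operator carries $M_\mu$ onto $M_{(i\,j)\mu}$.
\end{proof}

\subsection{}\label{Spi}
Let $\pi$ be a finite set of dominant weights which is
\emph{saturated}: a dominant weight $\mu$ lies in $\pi$ whenever
$\mu\unlhd\lambda\in\pi$. An admissible module \emph{belongs to} $\pi$
if its dominant weights lie in $\pi$. By Lemma \ref{Wstable}, this means
that all its weights lie in $W\pi$. Following \cite[3.2]{Donkin:SA1},
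let $I_R(\pi)$ be the common annihilator of the $\U_R$-modules belonging
to $\pi$. The \emph{generalized Schur algebra} is
\[
 S_R(\pi)=\U_R/I_R(\pi).
\]

By \eqref{proj}, for each $\mu\in W\pi$ there is an element $1_\mu$ in
the image of $\U_R^0$ which projects every module belonging to $\pi$
onto its $\mu$-weight space. Identities in $S_R(\pi)$ may be checked on
these modules. Thus the $1_\mu$ are orthogonal idempotents with sum $1$,
and $h1_\mu=h(\mu)1_\mu$ for $h\in\U_\Z^0$.

\begin{lem}\label{regular}
{\rm(a)} Under left multiplication, $S_K(\pi)$ and
$S_\Z(\pi)\otimes_\Z K$ are admissible $\U_K$-modules belonging to
$\pi$.

\noindent{\rm(b)} The map $\iota$ induces an anti-involution of
$S_K(\pi)$.
\end{lem}

\begin{proof}
(a) In $S=S_R(\pi)$ the image of $\U^0_R$ is spanned by the $1_\mu$, and
$X_{ij}^{(m)}$ vanishes for large $m$ because $W\pi$ is finite. By
Kostant's theorem $S$ is finitely generated over $R$. The decomposition
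$S=\bigoplus_{\mu\in W\pi}1_\mu S$ is a decomposition into weight
spaces, and remains so after extension of scalars.

(b) If $M$ belongs to $\pi$, then so does its linear dual, with $\U_K$
acting through $\iota$. Hence $\iota$ preserves $I_K(\pi)$.
\end{proof}

\section{The modules $\E(\lambda)$}\label{2}

\subsection{}\label{Elambda}
Write $\U=\U_K$, and let $\E=K^n$ have standard basis
$\vv_1,\dots,\vv_n$. Duals, exterior powers and tensor products of $\E$
are $\U$-modules, by reduction from their standard lattices. Let
$\det=\Lambda^n\E$, with dual $\det^{-1}$. For dominant $\lambda$ put
\[
 \E(\lambda)=\bigotimes_{i=1}^{n-1}
 (\Lambda^i\E)^{\otimes(\lambda_i-\lambda_{i+1})}
 \otimes{\det}^{\lambda_n}.
\]
This module has a basis of tensor products of increasing wedges of the
$\vv_i$. Let $\vv_\lambda$ be the basis vector with
$\vv_1\wedge\cdots\wedge\vv_i$ in every factor of degree $i$. It has
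weight $\lambda$, and every other basis vector has weight
$\lhd\lambda$. The bilinear form for which the basis is orthonormal
satisfies
\begin{equation}\label{form}
 \langle ux,y\rangle=\langle x,\iota(u)y\rangle\qquad(u\in\U),
\end{equation}
as one sees by taking $u=X_{ij}$ over $\Q$ and then reducing.

Call a weight vector $v$ \emph{primitive} if $X_{ij}^{(m)}v=0$ for all
$i<j$ and $m>0$. If such a $v$ has weight $\lambda$, then $\U v=\U^-v$.
So all weights of $\U v$ are $\unlhd\lambda$, and
$(\U v)_\lambda=Kv$.

\begin{prop}\label{key}
Let $N$ be an admissible $\U$-module generated by a primitive vector $v$
of dominant weight $\lambda$. Then any homomorphism
$\phi:N\to\E(\lambda)$ with $\phi(v)=\vv_\lambda$ is injective.
\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ we have $N=Kv$. Let $n\ge2$, and let
a prime indicate the corresponding object for $\gl_{n-1}$. Put
$\bar\lambda=(\lambda_1,\dots,\lambda_{n-1})$. For $a\in\N^{n-1}$ set
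\[
 F^a=X_{n1}^{(a_1)}\cdots X_{n,n-1}^{(a_{n-1})},
\]
a product of commuting factors, and set $F^a=0$ if $a$ has a negative
entry. The vector $F^av$ has $\U'$-weight $\bar\lambda-a$, and
$N=\sum_a\U'F^av$ by Kostant's theorem. Order $\N^{n-1}$
lexicographically, and filter $N$ by the $\U'$-submodules
\[
 N_{\le a}=\sum_{b\le a}\U'F^bv,\qquad N_{<a}=\sum_{b<a}\U'F^bv.
\]

Let $i,j<n$ be distinct. Then $[X_{ni},X_{ij}]=X_{nj}$, and $X_{nl}$
commutes with $X_{ij}$ for every $l<n$ other than $i$. Comparing
coefficients in the formal identity
$e^{yX_{ni}}e^{zX_{ij}}=e^{zX_{ij}}e^{yX_{ni}}e^{yzX_{nj}}$ gives
\begin{equation}\label{comm}
 F^aX_{ij}^{(m)}=\sum_{k=0}^m\binom{a_j+k}{k}
 X_{ij}^{(m-k)}F^{a-k\ep_i+k\ep_j}
\end{equation}
in $\U_\Z$, hence in $\U$.

\smallskip
\emph{Step 1. The generator $F^av+N_{<a}$ of $N_{\le a}/N_{<a}$ is
primitive for $\U'$.}
Apply \eqref{comm} to $v$, with $i<j$ and $m>0$. The left side is zero.
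On the right, the term $k=0$ is $X_{ij}^{(m)}F^av$, and the other terms
lie in $N_{<a}$.

\smallskip
\emph{Step 2. If $a_i>\lambda_i-\lambda_{i+1}$ for some $i$, then
$N_{\le a}=N_{<a}$.}
Exchanging the coordinates $i$ and $i+1$ of $\lambda-a_i\alpha_i$ gives
$\lambda+(a_i-\lambda_i+\lambda_{i+1})\alpha_i$, which is not a weight
of $N$. So $X_{i+1,i}^{(a_i)}v=0$ by Lemma \ref{Wstable}. If $i=n-1$,
this gives $F^av=0$. If $i<n-1$, put $b=a-a_i\alpha_i$, so that $b_i=0$.
Then \eqref{comm} gives
\[
 0=F^bX_{i+1,i}^{(a_i)}v
  =\sum_{k=0}^{a_i}X_{i+1,i}^{(a_i-k)}F^{b+k\alpha_i}v.
\]
The last term is $F^av$, and the others lie in $N_{<a}$.

\smallskip
\emph{Step 3. If $a_i\le\lambda_i-\lambda_{i+1}$ for all $i$, then
$\mu=\bar\lambda-a$ is dominant, and there is a $\U'$-homomorphism
$p:\E(\lambda)\to\E'(\mu)$ with $p(F^a\vv_\lambda)=\vv'_\mu$.}
Dominance holds because $\lambda_i\ge\mu_i\ge\lambda_{i+1}$. For each
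$i<n$, mark $a_i$ of the factors $\Lambda^i\E$ of $\E(\lambda)$. As a
$\U'$-module,
\[
 \Lambda^i\E=\Lambda^i\E'\oplus(\Lambda^{i-1}\E'\wedge\vv_n).
\]
Project each unmarked factor onto the first summand, and each marked
factor onto the second, which we identify with $\Lambda^{i-1}\E'$. The
factor $\det^{\lambda_n}$ restricts to $(\det')^{\lambda_n}$. For
$1\le i\le n-2$ the resulting tensor product has
$(\lambda_i-\lambda_{i+1}-a_i)+a_{i+1}=\mu_i-\mu_{i+1}$ factors
$\Lambda^i\E'$, and the total power of $\det'$ is $\mu_{n-1}$. After
reordering its factors it is therefore $\E'(\mu)$. This defines $p$.

By the Leibniz rule, $F^a\vv_\lambda$ is a sum with one term for each
choice of disjoint sets $C_1,\dots,C_{n-1}$ of exterior factors such
that $|C_i|=a_i$ and each member of $C_i$ has degree at least $i$. The
term is obtained from $\vv_\lambda$ by replacing $\vv_i$ by $\vv_n$ in
each member of $C_i$. (The sets are disjoint because two replacements in
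one factor give zero.) A term survives $p$ only if $\bigcup C_i$ is the
set of marked factors. The degrees of the marked factors add up to
$\sum ia_i$, so in that case $C_i$ consists of the marked factors of
degree exactly $i$. This one term is sent to $\vv'_\mu$.

\smallskip
Now let $0\ne x\in N$, and take the least $a$ with $x\in N_{\le a}$.
Then $x\notin N_{<a}$, so by Step 2 we are in the situation of Step 3.
For $b<a$ the weight $\bar\lambda-b$ is lexicographically greater than
$\mu$, so it is not a weight of $\E'(\mu)$. Hence $p\phi$ kills $N_{<a}$
and induces a $\U'$-homomorphism
\[
 N_{\le a}/N_{<a}\longrightarrow\E'(\mu).
\]
It sends the primitive generator of Step 1 to $\vv'_\mu$, so it is
injective by induction. Thus $\phi(x)\ne0$.
\end{proof}

\section{The generalized Schur algebra $S_K(\pi)$}\label{3}

\subsection{}
An ideal $J$ of a finite dimensional algebra $S$ is a \emph{heredity
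ideal} if $J^2=J$, $J(\rad S)J=0$, and $J$ is a projective left
$S$-module. The algebra $S$ is \emph{quasihereditary} \cite{CPS} if it
is zero or, recursively, if it has a nonzero heredity ideal with
quasihereditary quotient.

Let $\pi$ be finite and saturated. For $\lambda\in\pi$ the module
$\E(\lambda)$ belongs to $\pi$, since its weights are $\unlhd\lambda$.
It is therefore an $S_K(\pi)$-module.

\begin{thm}\label{faithful}
Over any field $K$, the algebra $S_K(\pi)$ is quasihereditary and acts
faithfully on $\bigoplus_{\lambda\in\pi}\E(\lambda)$.
\end{thm}

\begin{proof}
We use induction on $|\pi|$, the algebra being zero when $\pi$ is empty.
Choose $\lambda$ maximal in $\pi$, and put $S=S_K(\pi)$, $e=1_\lambda$
and $J=SeS$. No weight in $W\pi$ is $\rhd\lambda$. So in the admissible
module $Se$ the generator $e$ is primitive of weight $\lambda$, and
$eSe=(Se)_\lambda=Ke$. By Proposition \ref{key}, the map
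\[
 \phi:Se\to\E(\lambda),\qquad x\mapsto x\vv_\lambda,
\]
is injective.

On $\E(\lambda)$ the idempotent $e$ acts as
$z\mapsto\langle\vv_\lambda,z\rangle\vv_\lambda$. For $x,y\in Se$ we
have $x\iota(y)=xe\iota(y)$, so \eqref{form} shows that $x\iota(y)$ acts
as
\[
 z\longmapsto\langle\phi(y),z\rangle\,\phi(x).
\]
In other words, the composite
\begin{equation}\label{mult}
 Se\otimes_K Se\xrightarrow{\ x\otimes y\,\mapsto\,x\iota(y)\ }J
 \longrightarrow\End_K(\E(\lambda))
\end{equation}
is $\phi\otimes\phi$ followed by the isomorphism
$\E(\lambda)\otimes\E(\lambda)\simeq\End_K(\E(\lambda))$ given by the
form. The composite is thus injective, while its first map is surjective
because $\iota(Se)=eS$. It follows that the first map is bijective and
that \emph{$J$ acts faithfully on $\E(\lambda)$}.

As a left module, $J$ is therefore a direct sum of copies of $Se$, so it
is projective. Clearly $J^2=J\ne0$, and $e(\rad S)e=0$ since $eSe=Ke$.
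Hence $J$ is a heredity ideal.

The set $\pi'=\pi\setminus\{\lambda\}$ is saturated. Modules belonging
to $\pi'$ belong to $\pi$ and are killed by $e$, so $S_K(\pi')$ is a
quotient of $S/J$. Conversely, the module $S/J$ has zero
$\lambda$-weight space, so it belongs to $\pi'$ and is killed by
$I_K(\pi')$. Therefore $S/J=S_K(\pi')$, and $S$ is quasihereditary by
induction. Finally, suppose $u\in S$ kills $\E(\mu)$ for all
$\mu\in\pi$. Then $u\in J$ by induction, and $u=0$ because $J$ acts
faithfully on $\E(\lambda)$.
\end{proof}

\section{$S_K(n;r,s)$ is a generalized Schur algebra}\label{4}

\subsection{}\label{mixed}
Fix $n\ge2$ and $r,s\ge0$, and write
\[
 \E^{r,s}=\E^{\otimes r}\otimes(\E^*)^{\otimes s},\qquad
 \varphi_K:\U_K\to\End_K(\E^{r,s})
\]
for mixed tensor space and the representation it affords. The weights of
$\E^{r,s}$ are the differences of a composition of $r$ and a composition
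of $s$, each with $n$ parts. These are the $\lambda\in\Z^n$ whose
positive entries sum to $r-t$ and whose negative entries sum to $t-s$,
for some $t\ge0$. From now on $\pi=\Lambda^+(n;r,s)$ is the set of
dominant weights among them.

\begin{lem}\label{quotient}
The set $\pi$ is saturated, and $\E(\lambda)$ is a quotient of
$\E^{r,s}$ for every $\lambda\in\pi$.
\end{lem}

\begin{proof}
A dominant weight $\lambda$ lies in $\pi$ if and only if
\begin{equation}\label{partial}
 \lambda_1+\cdots+\lambda_n=r-s,\qquad
 \lambda_1+\cdots+\lambda_k\le r\quad(1\le k\le n).
\end{equation}
These conditions pass to smaller weights, so $\pi$ is saturated.

Let $\lambda\in\pi$, put $c=\max(r,s)$, and for $-c<k\le c$ let $\ell_k$
be the number of $i$ with $\lambda_i\ge k$. For $0<i<n$ the value $i$
occurs $\lambda_i-\lambda_{i+1}$ times among the $\ell_k$, and the value
$n$ occurs $\lambda_n+c$ times. Since
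$\Lambda^\ell\E\otimes\det^{-1}\simeq\Lambda^{n-\ell}\E^*$, we obtain
\[
 \E(\lambda)\simeq{\det}^{-c}\otimes\bigotimes_{-c<k\le c}\Lambda^{\ell_k}\E
 \simeq\bigotimes_{0<k\le c}\Lambda^{\ell_k}\E\ \otimes
 \bigotimes_{-c<k\le0}\Lambda^{n-\ell_k}\E^*.
\]
The two products on the right have total degrees $r-t$ and $s-t$, with
$t$ as in \ref{mixed}. So $\E(\lambda)$ is a quotient of $\E^{r-t,s-t}$.
This in turn is a quotient of $\E^{r,s}$, by $t$ applications of the
evaluation map $\E\otimes\E^*\to K$.
\end{proof}

\subsection{}\label{def}
Suppose that $K$ is infinite, and let $\Gamma=\GL_n(K)$. Let
$\tilde A$ be the coalgebra of functions on $\Gamma$ spanned by the
products of $r$ entries of $g$ and $s$ entries of $g^{-1}$. By
definition \cite[3.1]{DD}, the \emph{rational Schur algebra}
$S_K(n;r,s)$ is the dual algebra $\tilde A^*$. We check that
\begin{equation}\label{image}
 S_K(n;r,s)=\varphi_K(\U_K).
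\end{equation}

Evaluation is an algebra map $K\Gamma\to\tilde A^*$. It is surjective
because $\tilde A$ is a finite dimensional space of functions on
$\Gamma$. Its kernel is the annihilator of $\E^{r,s}$, because the
products spanning $\tilde A$ are the matrix coefficients of that module.
So $S_K(n;r,s)$ is the image of $K\Gamma$ in $\End_K(\E^{r,s})$.

Now $\Gamma$ is generated by the matrices $1+tX_{ij}$ ($i\ne j$) and the
invertible diagonal matrices $\operatorname{diag}(t_1,\dots,t_n)$. They
act on $\E^{r,s}$ as
\[
 \sum_m t^mX_{ij}^{(m)}\qquad\text{and}\qquad
 \sum_{\mu\in W\pi}t_1^{\mu_1}\cdots t_n^{\mu_n}1_\mu .
\]
Distinct monomials are linearly independent functions over an infinite
field. These operators therefore span the same space as the operators
$X_{ij}^{(m)}$ and $1_\mu$, which generate $\varphi_K(\U_K)$. This
proves \eqref{image}.

\begin{thm}\label{main}
Let $\pi=\Lambda^+(n;r,s)$ and let $K$ be any field.

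\noindent{\rm(a)} The kernel of $\varphi_K$ is $I_K(\pi)$. In
particular, $S_K(n;r,s)=S_K(\pi)$ when $K$ is infinite.

\noindent{\rm(b)} There is an isomorphism of algebras
$S_K(\pi)\simeq S_\Z(\pi)\otimes_\Z K$.
\end{thm}

\begin{proof}
(a) The module $\E^{r,s}$ belongs to $\pi$, so
$I_K(\pi)\subseteq\ker\varphi_K$. Conversely, an element of
$\ker\varphi_K$ kills $\E(\lambda)$ for every $\lambda\in\pi$, by Lemma
\ref{quotient}. It lies in $I_K(\pi)$ by Theorem \ref{faithful}. The
second assertion now follows from \eqref{image}.

(b) By Lemma \ref{regular}(a), the ideal $I_K(\pi)$ kills the quotient
$S_\Z(\pi)\otimes_\Z K$ of $\U_K$. Also $I_\Z(\pi)$ kills the standard
lattice in mixed tensor space, since that lattice belongs to $\pi$. Thus
there are surjections of algebras
\[
 S_K(\pi)\longrightarrow S_\Z(\pi)\otimes_\Z K
 \longrightarrow\varphi_K(\U_K).
\]
Their composite is injective by (a), so both are isomorphisms.
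\end{proof}

For a finite field $K$, the algebra $S_K(n;r,s)$ is defined in
\cite[5.3]{DD} to be $S_\Z(\pi)\otimes_\Z K$. Theorems \ref{faithful}
and \ref{main} therefore give the remaining assertion.

\begin{cor}
Over every field $K$, the rational Schur algebra $S_K(n;r,s)$ is
quasihereditary. \qed
\end{cor}

\section{Cellular bases and relations}\label{5}

\subsection{}\label{GT}
A \emph{pattern} with top row $\lambda$ is an integer array
$P=(p_{ki})_{1\le i\le k\le n}$ with $p_{ni}=\lambda_i$ and
$p_{ki}\ge p_{k-1,i}\ge p_{k,i+1}$. Attach to it the monomial
\[
 F_P=F_2F_3\cdots F_n,\qquad
 F_k=\prod_{i<k}X_{ki}^{(p_{ki}-p_{k-1,i})}.
\]
In the proof of Proposition \ref{key}, the section $N_{\le a}/N_{<a}$ is
nonzero exactly when $\bar\lambda-a$ is a possible second row, and it
then satisfies the hypotheses of that proposition for $\gl_{n-1}$. By
induction, the vectors $F_Pv$ form a basis of $N$. This is the familiar
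monomial basis of a Weyl module; see \cite{CL} and
\cite[Theorem A]{MY}.

\begin{cor}\label{cellular}
Let $\sigma$ be any finite saturated set. The elements
\[
 C^\lambda_{P,Q}=F_P\,1_\lambda\,\iota(F_Q),
\]
where $\lambda\in\sigma$ and $P,Q$ are patterns with top row $\lambda$,
form a cellular basis of $S_K(\sigma)$ in the sense of \cite{GL}, for
the reverse dominance order. If $\tau\subseteq\sigma$ is saturated, then
those with $\lambda\notin\tau$ span the kernel of
$S_K(\sigma)\to S_K(\tau)$.
\end{cor}

\begin{proof}
For maximal $\lambda$, the $C^\lambda_{P,Q}$ form a basis of the ideal
$J$ in the proof of Theorem \ref{faithful}, by \ref{GT} and
\eqref{mult}. By induction the whole family is a basis. In $S_K(\tau)$,
the elements with $\lambda\notin\tau$ vanish and the others form a
basis, which gives the last statement.

The map $\iota$ exchanges $C^\lambda_{P,Q}$ and $C^\lambda_{Q,P}$. Fix
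$\lambda$, and let $\tau$ be obtained from $\sigma$ by deleting all
$\mu\rhd\lambda$. In $S_K(\tau)$ the $F_P1_\lambda$ span a left ideal.
Multiply on the right by $\iota(F_Q)$. It follows that, modulo basis
elements with index $\mu\rhd\lambda$, any product $uC^\lambda_{P,Q}$ is
a combination of the $C^\lambda_{P',Q}$ with coefficients independent of
$Q$.
\end{proof}

\subsection{}
Taking $\sigma=\pi$ gives a cellular basis of $S_K(n;r,s)$. One can also
descend from the classical Schur algebra $S_K(n;d,0)$, where
$d=r+(n-1)s$. Twisting by $\det^s$ identifies $S_K(\pi)$ with
$S_K(\tau)$, where $\tau=\pi+(s,\dots,s)\subseteq\Lambda^+(n;d,0)$. By
\eqref{partial} and Corollary \ref{cellular}, the kernel of
$S_K(n;d,0)\to S_K(n;r,s)$ is spanned by the $C^\mu_{P,Q}$ such that
$\mu_1+\cdots+\mu_k>r+ks$ for some $k$.

Only the condition $k=1$ appears in \cite[Theorem 6.5]{DD}. Donkin's
example $n=4$, $r=s=1$, $\mu=(2,2,0,0)$ shows that it is insufficient.
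The corrected statement is in \cite{Marko}.

\subsection{}
The presentation in \cite[Theorem 7.4]{DD} needs a similar correction,
also given in \cite{Marko}, which we can now recover. Let $B$ be the
quotient of $\U_\Q$ by the relations
\[
 H_1+\cdots+H_n=r-s,\qquad
 \prod_{k=-s}^{r}\Bigl(\,\sum_{i\in Z}H_i-k\Bigr)=0
 \quad\text{for all } Z\subseteq\{1,\dots,n\}.
\]
They hold on $\E^{r,s}$, so $B$ maps onto $S_\Q(n;r,s)$. Conversely,
they make $B$ a direct sum of weight spaces under left multiplication,
with weights in $W\pi$ by \eqref{partial}. As in Lemma \ref{regular}, it
follows that $B$ is finite dimensional. So $B$ belongs to $\pi$ and is a
quotient of $S_\Q(\pi)$. By Theorem \ref{main}, $B=S_\Q(n;r,s)$.

\end{document}
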